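\documentclass[11pt,leqno]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cG}{\mathscr{G}}

\title{A Short Proof of the Edgeworth Expansion\\ for Linear Rank Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schneller's first-order Edgeworth expansion for general linear rank statistics is
derived from a differential equation for the characteristic function. The proof is
self-contained and requires neither truncation nor a Berry--Esseen bound. As
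Schneller conjectured, the smoothness hypothesis is needed only for the statistic
itself and not for submatrices. The same argument gives the expansion for smooth
functions and removes a factor $(\log n)^2$ from the remainder under the conditions
of van Zwet.
\end{abstract}

\section{Introduction}\label{sec1}
Consider a real matrix $A=(a_{ij})$ of order $n\ge2$ and a uniform random
permutation $\pi$ of $\{1,\ldots,n\}$. With a dot denoting the average over an
index, put
\[
\breve a_{ij}=a_{ij}-a_{i\cdot}-a_{\cdot j}+a_{\cdot\cdot},\qquad
\sigma_A^2=\frac1{n-1}\sum_{i,j}\breve a_{ij}^2,\qquad
\hat a_{ij}=\breve a_{ij}/\sigma_A,
\]
where $\sigma_A>0$ is always assumed. The linear rank statistic
$\mathscr T_A=\sum_i\hat a_{i\pi(i)}$ has mean $0$ and variance $1$. We write
$\mathscr F_A$ for its distribution function.

Central limit theorems for $\mathscr T_A$ go back to \citet{Hoeffding} and
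\citet{Motoo}, and the Berry--Esseen bound is due to \citet{Bolthausen}. Edgeworth
expansions were obtained by \citet{BvZ} and \citet{Robinson} for two samples, and by
\citet{Does} for $a_{ij}=e_id_j$. General matrices were treated by \citet{S89}; we
quote from the corrected version, \citet{S26}. He proved an expansion of first order
under a bound on second differences, of the kind that \citet{BR} had introduced for
i.i.d.\ sums. His proof combines Stein's method with a coupling of four permutations
by means of eight random indices. It also uses a truncation of the matrix,
Bolthausen's theorem and a weighted version of that theorem, with some of the details
given in \citet{S25}.

Here we prove Schneller's theorem without these tools and under a weaker hypothesis
(Theorem \ref{thmain}). The idea is as follows. The derivative of the characteristic
function $\varphi$ of $\mathscr T_A$ can be expressed by the characteristic functions
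of the submatrices with two rows and two columns deleted. Deleting a row and a column
changes the characteristic function only to second order in the entries, because rows
and columns are centered. Hence $\varphi$ nearly solves a linear differential
equation, and so does the Fourier transform of the expansion.

The closest method is that of \citet{Roos22}, who proved Bolthausen's bound with
characteristic functions and suggested that his approach should extend to Edgeworth
expansions. The general plan, a form of the identity (\ref{deriv}) and, up to
constants, the bound of Lemma \ref{decay} are found there. The use of a differential
equation for the characteristic function goes back to \citet{Tikhomirov}. Roos obtains
his bound from an inequality for permanents [\citet{Roos19}]. We prove it directly, by
the argument for bounded size bias couplings of \citet{GG} and \citet{AB}. The step
that leads beyond the normal approximation is Lemma \ref{delete}. The final smoothing
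is the classical proof of Jackson's theorem [see \citet{DL}, Chapter 7]; for i.i.d.\
sums, \citet{BR} also argue by Fourier analysis.

The theorems are stated in Section \ref{sec2}. Section \ref{sec3} gives the basic
estimate for $\varphi$, and Section \ref{sec4} completes the proof of the main
theorem. Sections \ref{sec5} and \ref{sec6} treat the two other first-order results
of \citet{S26}.

\section{The results}\label{sec2}
For a function $G$ on $\mathbb R$ we write $\|G\|$ for the supremum norm and
\[
\Delta_y^2G(z)=G(z+2y)-2G(z+y)+G(z).
\]
With $\Phi$ and $\psi$ the standard normal distribution function and density, put
\begin{gather*}
\lambda_{1,A}=\frac1n\sum_{i,j}\hat a_{ij}^3,\qquad
D_A=\Bigl(\frac1n\sum_{i,j}\hat a_{ij}^4\Bigr)^{1/2},\\
e_{1,A}(x)=\Phi(x)-\tfrac16\lambda_{1,A}(x^2-1)\psi(x).
\end{gather*}
The main theorem reads as follows.

\begin{theorem}\label{thmain}
Let $C_1>0$ be such that
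\begin{equation}\label{cond}
|\Delta_y^2\mathscr F_A(z)|\le C_1(D_A^2+y^2)\qquad
\text{for all } z\in\mathbb R,\ 0\le y\le D_A.
\end{equation}
Then, with absolute constants $K_1$ and $K_2$,
\[
\|\mathscr F_A-e_{1,A}\|\le(K_1C_1+K_2)D_A^2 .
\]
\end{theorem}

For smooth functions, no condition on $\mathscr F_A$ is required.

\begin{theorem}\label{thsmooth}
Let $q:\mathbb R\to\mathbb R$ be twice differentiable, with $q$, $q'$ and $q''$
bounded. Then, with an absolute constant $K_3$,
\[
\Bigl|E\,q(\mathscr T_A)-\int q\,e_{1,A}'\,dx\Bigr|\le K_3\|q''\|D_A^2 .
\]
\end{theorem}

The last result concerns the conditions of \citet{vanZwet}. A bar denotes the
arithmetic mean, and $x^+=\max\{x,0\}$.

\begin{theorem}\label{thzwet}
Let $a_{ij}=e_id_j$. Let $\gamma,\Gamma,\delta>0$, $k,s>2$, $0<r<k$ and $0<m<s$ be
such that
\begin{gather*}
\sum_i|e_i-\bar e|^r\ge\gamma n,\qquad \sum_i|e_i-\bar e|^k\le\Gamma n,\\
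\sum_j|d_j-\bar d|^m\ge\gamma n,\qquad \sum_j|d_j-\bar d|^s\le\Gamma n,
\end{gather*}
and such that $\bigcup_j(d_j-\zeta,d_j+\zeta)$ has Lebesgue measure at least
$\delta n\zeta$ for some $\zeta\ge n^{-3/2}\log n$. Then
\[
\|\mathscr F_A-e_{1,A}\|\le K_4D_A^2\le K_5\,n^{-1+(4/k-1)^++(4/s-1)^+},
\]
where $K_4$ and $K_5$ depend only on $\gamma,\Gamma,\delta,r,k,m,s$.
\end{theorem}

\begin{rems}
(a) Theorem 2.4 of \citet{S26} has the same conclusion as Theorem \ref{thmain}. It
assumes (\ref{cond}) and, in addition, the same inequality for the statistic of every
square submatrix of $(\hat a_{ij})$ with at most eight rows deleted. Theorem
\ref{thmain} therefore contains it and confirms, for the first order, the conjecture
in Remark 2.11(b) of that paper. By Remark 2.11(a) there, (\ref{cond}) is also
necessary for a remainder of order $D_A^2$.

(b) Theorem \ref{thsmooth} is Schneller's Theorem 2.1 without the terms in $\|q\|$
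and $\|q'\|$. Theorem \ref{thzwet} is his Theorem 2.12(a) without the factor
$(\log n)^2$. For certain $k$ and $s$ he removes this factor from the second bound by
means of the expansion of second order [his Remark 2.18(a)]. The second order, for
which he refers to \citet{S25}, is not treated here.
\end{rems}

The letter $c$ stands for a positive constant that may change at each occurrence. It
is absolute except in Section \ref{sec6}. The $L^p$ norm of a random variable is
denoted by $\|\cdot\|_p$.

\section{Proof of the basic estimate}\label{sec3}
We abbreviate $F=\mathscr F_A$, $D=D_A$ and $\lambda=\lambda_{1,A}$, and put
\[
\varphi(t)=E\,\ee^{\ii t\mathscr T_A},\qquad
g(t)=\ee^{-t^2/2}\bigl(1-\tfrac16\ii\lambda t^3\bigr),\qquad u=\varphi-g .
\]
The function $g$ is the Fourier transform of $e_{1,A}'$. Our aim in this section is

\begin{proposition}\label{basic}
For $|t|\le1/(4D)$,
\[
|u(t)|+|t\,u'(t)|\le cD^2|t|^3\ee^{-t^2/50}.
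\]
\end{proposition}

We put the rows and the columns in random order. Let $\rho$ and $\tau$ be independent
uniform permutations, and let
\[
X_{rs}=\hat a_{\rho(r)\tau(s)},\qquad T=\sum_rX_{rr},\qquad
\cG_m=\sigma\bigl(\rho(r),\tau(r):r\le m\bigr).
\]
Then $T$ is distributed as $\mathscr T_A$. The array $(X_{rs})$ has zero row and
column sums, and its law is invariant under permutations of the rows or of the
columns. All entries have the same norm $\alpha=\|X_{rs}\|_4$, and
\[
EX_{rs}^2=(n-1)/n^2,\qquad EX_{rs}^3=\lambda/n,\qquad n\alpha^4=D^2 .
\]
H\"older's inequality therefore gives
\begin{equation}\label{sizes}
\alpha\ge1/n,\qquad D^2\ge1/(4n),\qquad|\lambda|\le D,\qquad
|\lambda|/n\le\alpha^3\le D^2 .
\end{equation}
For $1\le m<n$ and $l=m+1$, the zero sums imply
\begin{equation}\label{means}
\begin{gathered}
E(X_{ml}\mid\cG_m)=-\frac1{n-m}\sum_{s\le m}X_{ms},\qquad
E(X_{lm}\mid\cG_m)=-\frac1{n-m}\sum_{r\le m}X_{rm},\\
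E(X_{ll}\mid\cG_m)=\frac1{(n-m)^2}\sum_{r,s\le m}X_{rs}.
\end{gathered}
\end{equation}
We first compute three moments of
\[
U=X_{11}+X_{22}\qquad\text{and}\qquad W=X_{11}+X_{22}-X_{12}-X_{21}.
\]

\begin{lemma}\label{moments}
\[
E(WU)=\frac2{n-1},\qquad EW^2=\frac4{n-1},\qquad
E(WU^2)=\frac{2n\lambda}{(n-1)^2}.
\]
\end{lemma}

\begin{proof}
By (\ref{means}), $E(W\mid\cG_1)=n^2X_{11}/(n-1)^2$. Hence $E(WX_{11})=1/(n-1)$ and
$E(WX_{11}^2)=n\lambda/(n-1)^2$. Interchanging the first two rows or columns shows
that $E(WU)=2E(WX_{11})$, $EW^2=4E(WX_{11})$ and
\[
E(WU^2)=2E(WX_{11}^2)+4E(X_{11}^2X_{22})-4E(X_{11}X_{12}X_{21}).
\]
Given $\cG_1$, the entries $X_{12}$ and $X_{21}$ are independent. So by (\ref{means})
the last two expectations both equal $EX_{11}^3/(n-1)^2$, and they cancel.
\end{proof}

In the next two lemmas $n\ge4$ and $t$ is fixed. Define the random variables
\[
\varphi_m=E\Bigl(\exp\Bigl(\ii t\sum_{r>m}X_{rr}\Bigr)\Bigm|\cG_m\Bigr),
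\qquad0\le m\le4 .
\]
Thus $\varphi_m$ is the characteristic function at $t$ of the sum of the entries of
the submatrix $(X_{rs})_{r,s>m}$ along a uniform matching of its rows with its
columns. In particular, $\varphi_0=\varphi(t)$.

\begin{lemma}\label{decay}
Let $N=\lfloor n/2\rfloor$ and $v=N\,E\sin^2(tW/2)$. Then
$|\varphi_m|\le M:=\ee^{6-v/11}$ for $0\le m\le4$. If $|t|\le1/(4D)$, then
$v\ge t^2/3$.
\end{lemma}

\begin{proof}
By the tower property it suffices to bound $\varphi_4$. For $k\le N$, form $W_k$ in
the same way as $W$ from the $k$th diagonal block, which has the rows and columns
$2k-1$ and $2k$. Put $V=\sum_{k\le N}\sin^2(tW_k/2)$.

For each $k\ge3$, interchange $\tau(2k-1)$ and $\tau(2k)$ independently with
probability $1/2$. This preserves the conditional law given $\cG_4$. Averaging over
the interchanges first and using $|\cos x|\le\exp(-\frac12\sin^2x)$, we get
\begin{equation}\label{pair}
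|\varphi_4|\le E\Bigl(\prod_{k=3}^N|\cos(tW_k/2)|\Bigm|\cG_4\Bigr)
\le E\bigl(\ee^{1-V/2}\mid\cG_4\bigr).
\end{equation}

Next, prescribe the first four values of $\rho$ and of $\tau$. Starting from the
unconditioned pair, move the prescribed values to their places one after another, each
by at most one transposition. Every step preserves uniformity of the values not yet
placed, so the resulting pair has the conditional law. Apart from the first two
blocks, at most eight blocks are affected, so $V$ changes by at most $10$. With
$h(\theta)=E\,\ee^{-\theta V}$ this gives
\begin{equation}\label{compare}
\ee^{-10\theta}h(\theta)\le E\bigl(\ee^{-\theta V}\mid\cG_4\bigr)
\le\ee^{10\theta}h(\theta),\qquad\theta\ge0 .
\end{equation}
The blocks are exchangeable and $W$ is $\cG_4$-measurable. Hence the lower bound
yields
\[
-h'(\theta)=N\,E\bigl(\sin^2(tW/2)\,\ee^{-\theta V}\bigr)
\ge v\,\ee^{-10\theta}h(\theta),
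\]
and so $h(1/2)\le\exp(-v(1-\ee^{-5})/10)\le\ee^{-v/11}$. Now (\ref{pair}) and the
upper bound in (\ref{compare}) give $|\varphi_4|\le M$.

Finally, $\sin^2x\ge x^2-x^4/3$, Lemma \ref{moments} and $\|W\|_4\le4\alpha$ imply
$v\ge\frac12t^2-\frac83D^2t^4$. This is at least $t^2/3$ for $|t|\le1/(4D)$.
\end{proof}

The following lemma is the main step. Its proof uses one identity twice.

\begin{lemma}\label{delete}
$\|\varphi_2-\varphi(t)\|_2\le c(|t|+t^2)\alpha^2M$.
\end{lemma}

\begin{proof}
Let $1\le m\le3$ and $l=m+1$. In a uniform matching of $(X_{rs})_{r,s\ge m}$, row $m$
is matched with column $m$ with probability $\epsilon=1/(n-m+1)$. Otherwise, the
partners of row $m$ and of column $m$ are independent and uniform among the remaining
columns and rows, just as $\tau(l)$ and $\rho(l)$ are given $\cG_m$. In both cases the
rest of the matching is uniform. Therefore
\[
\varphi_{m-1}=\epsilon\,\ee^{\ii tX_{mm}}\varphi_m
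+(1-\epsilon)E\bigl(\ee^{\ii t(X_{ml}+X_{lm})}\varphi_l\mid\cG_m\bigr).
\]
We also have $\varphi_m=E(\ee^{\ii tX_{ll}}\varphi_l\mid\cG_m)$. With
$Z=\ee^{\ii t(X_{ml}+X_{lm})}-\ee^{\ii tX_{ll}}$, subtraction gives
\begin{equation}\label{step}
\varphi_{m-1}-\varphi_m=\epsilon\bigl(\ee^{\ii tX_{mm}}-1\bigr)\varphi_m
+(1-\epsilon)E(Z\varphi_l\mid\cG_m).
\end{equation}
Since $\|Z\|_4\le3|t|\alpha$, a first consequence is
\begin{equation}\label{first}
\|\varphi_{m-1}-\varphi_m\|_4\le3|t|\alpha M,\qquad m=1,2,3 .
\end{equation}

Now let $m\le2$. By Taylor's formula, $Z$ differs from $\ii t(X_{ml}+X_{lm}-X_{ll})$
by at most $ct^2\alpha^2$ in $L^2$. Hence (\ref{means}) gives
\[
\|E(Z\mid\cG_m)\|_2\le c(|t|\alpha/n+t^2\alpha^2).
\]
Insert $\varphi_l=\varphi_m+(\varphi_l-\varphi_m)$ in (\ref{step}) and apply
(\ref{first}) to the difference:
\begin{align*}
\|\varphi_{m-1}-\varphi_m\|_2
&\le\epsilon|t|\alpha M+M\|E(Z\mid\cG_m)\|_2+\|Z\|_4\|\varphi_l-\varphi_m\|_4\\
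&\le c(|t|\alpha/n+t^2\alpha^2)M .
\end{align*}
It remains to add the cases $m=1,2$ and to use $1/n\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
We have $u(0)=u'(0)=u''(0)=0$. If $n\le3$, then $T$, $\lambda$, $1/D$ and $t$ are
bounded by absolute constants, and Taylor's formula gives the assertion. So let
$n\ge4$.

By symmetry, $E(X_{rs}\ee^{\ii tT})$ takes one value for $r=s$ and one for $r\ne s$.
The first is $E(T\ee^{\ii tT})/n$. As the row sums vanish, the second is $-1/(n-1)$
times the first. Hence
\[
E(T\ee^{\ii tT})=\frac{n-1}2E(W\ee^{\ii tT})=\frac{n-1}2E(W\ee^{\ii tU}\varphi_2).
\]
Interchanging the first two columns reverses the sign of $W$ and leaves $\varphi_2$
unchanged. Thus $E(W\varphi_2)=0$, and
\begin{equation}\label{deriv}
\varphi'(t)=\ii\,\frac{n-1}2\,E\bigl(W(\ee^{\ii tU}-1)\varphi_2\bigr).
\end{equation}
Here $\|W(\ee^{\ii tU}-1)\|_2\le8|t|\alpha^2$. By Lemma \ref{delete}, the
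Cauchy--Schwarz inequality and $n\alpha^4=D^2$, replacing $\varphi_2$ by $\varphi(t)$
in (\ref{deriv}) causes an error of at most $cD^2(t^2+|t|^3)M$. Moreover, by Taylor's
formula and Lemma \ref{moments},
\[
\Bigl|\frac{n-1}2E\bigl(W(\ee^{\ii tU}-1)\bigr)-\ii t
+\frac n{n-1}\,\frac{\lambda t^2}2\Bigr|\le n|t|^3E|WU^3|\le cD^2|t|^3 .
\]
By (\ref{sizes}), omitting the factor $n/(n-1)$ adds at most $D^2t^2$. Since
$|\varphi(t)|\le M\le c\,\ee^{-t^2/33}$, we arrive at
\[
\bigl|\varphi'(t)+(t+\tfrac12\ii\lambda t^2)\varphi(t)\bigr|
\le cD^2(t^2+|t|^3)\ee^{-t^2/33}.
\]
On the other hand,
$g'(t)+(t+\frac12\ii\lambda t^2)g(t)=\frac1{12}\lambda^2t^5\ee^{-t^2/2}$, and
$\lambda^2\le D^2$. For $|t|\le1/(4D)$ it follows that
\begin{equation}\label{ode}
u'(t)+(t+\tfrac12\ii\lambda t^2)u(t)=R(t),\qquad
|R(t)|\le cD^2t^2\ee^{-t^2/40}.
\end{equation}
Solving this equation with $u(0)=0$, we obtain
\[
|u(t)|=\Bigl|\int_0^tR(x)\,\ee^{(x^2-t^2)/2+\ii\lambda(x^3-t^3)/6}\,dx\Bigr|
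\le cD^2|t|^3\ee^{-t^2/40}.
\]
As $|\lambda t|\le1/4$, (\ref{ode}) also gives $|u'(t)|\le|R(t)|+2|t\,u(t)|$, which
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{sec4}
We always have $\|F-e_{1,A}\|\le1+|\lambda|\le1+D$. We may therefore assume $D\le1$,
and then $\|e_{1,A}''\|\le c$.

Let $\xi$ have a density proportional to $(\sin(x/16)/x)^4$. It is symmetric with
finite variance, and its characteristic function $\kappa$ vanishes outside
$[-1/4,1/4]$. For bounded measurable $G$ put $G^*(x)=E\,G(x+D\xi)$. By symmetry,
\begin{equation}\label{smooth}
G^*(x)-G(x)=\tfrac12E\bigl(\Delta^2_{D|\xi|}G(x-D|\xi|)\bigr).
\end{equation}
For twice differentiable $G$, and in particular for $G=e_{1,A}$, this gives
\begin{equation}\label{smooth2}
\|G^*-G\|\le c\|G''\|D^2 .
\end{equation}

To apply (\ref{smooth}) to $F$, we extend (\ref{cond}) to all $y>0$. With
$j=\lceil y/D\rceil$,
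\[
|\Delta_y^2F(z)|
=\Bigl|\sum_{k,l=0}^{j-1}\Delta_{y/j}^2F\bigl(z+(k+l)y/j\bigr)\Bigr|
\le2C_1j^2D^2\le2C_1(D+y)^2 .
\]
Hence $\|F^*-F\|\le C_1D^2E(1+|\xi|)^2$.

Finally, $F^*-e_{1,A}^*$ is the distribution function of a signed measure with Fourier
transform $u(t)\kappa(Dt)$. By Fourier inversion and Proposition \ref{basic},
\[
\|F^*-e_{1,A}^*\|\le\frac1{2\pi}\int_{|t|\le1/(4D)}\frac{|u(t)|}{|t|}\,dt\le cD^2 .
\]
The theorem follows by the triangle inequality.\qed

\section{Proof of Theorem \ref{thsmooth}}\label{sec5}
Let $\nu$ be the signed measure with distribution function $F-e_{1,A}$. It annihilates
affine functions, and $\int(1+x^2)\,d|\nu|\le c(1+D)$. For $D>1$ the theorem therefore
follows from Taylor's formula for $q$ at $0$. For $D\le1$ it suffices, by
(\ref{smooth2}), to estimate $\int q^*\,d\nu$. Put
\[
b(t)=-u(t)\kappa(Dt)/t^2,\qquad w(x)=\frac1{2\pi}\int\ee^{-\ii tx}b(t)\,dt .
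\]
The function $b$ is continuously differentiable with compact support, and Proposition
\ref{basic} gives $|b(t)|+|b'(t)|\le cD^2(1+|t|)\ee^{-t^2/50}$. By the Cauchy--Schwarz
inequality and Plancherel's theorem,
\[
\Bigl(\int|w|\,dx\Bigr)^2\le c\int(1+x^2)|w|^2\,dx
\le c\int\bigl(|b|^2+|b'|^2\bigr)\,dt\le cD^4 .
\]
Now $w''$ is the density of the convolution of $\nu$ with the law of $D\xi$, while $w$
and $w'$ vanish at infinity by the Riemann--Lebesgue lemma. Two integrations by parts
give
\[
\Bigl|\int q^*\,d\nu\Bigr|=\Bigl|\int qw''\,dx\Bigr|=\Bigl|\int q''w\,dx\Bigr|
\le c\|q''\|D^2,
\]
as required.\qed

\section{Proof of Theorem \ref{thzwet}}\label{sec6}
Constants may now depend on $\gamma,\Gamma,\delta,r,k,m,s$. Since
$\|F-e_{1,A}\|\le1+D$ and $D^2\ge1/(4n)$, we may assume in the proof of the first
inequality that $D\le1$ and that $n$ is large.

We quote two results. Under the present conditions, Theorem 2.1 of \citet{vanZwet}
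provides positive constants $b_1,\ldots,b_4$ with
\begin{equation}\label{zwet}
|\varphi(t)|\le b_1n^{-b_2\log n}\qquad\text{for }
b_3\log n\le|t|\le L:=b_4n^{3/2}.
\end{equation}
Esseen's smoothing inequality [\citet{Feller}, Chapter XVI, Section 3] states that
\begin{equation}\label{esseen}
\|F-e_{1,A}\|\le\frac1\pi\int_{-L}^L\frac{|u(t)|}{|t|}\,dt
+\frac{24\|e_{1,A}'\|}{\pi L}.
\end{equation}

By H\"older's inequality, the moment conditions bound $\sum_i(e_i-\bar e)^2$ and
$\sum_j(d_j-\bar d)^2$ from below by $n/c$. Hence $\sigma_A^2\ge n/c$. As
$\hat a_{ij}=(e_i-\bar e)(d_j-\bar d)/\sigma_A$, we get $E|W|^p\le cn^{-p/2}$ for
$p=\min\{k,s,4\}>2$. Because $\sin^2x\ge x^2-|x|^p$, the quantity $v$ of Lemma
\ref{decay} satisfies, for large $n$,
\[
v\ge t^2/2-c|t|^pn^{1-p/2}\ge t^2/3\qquad\text{for }|t|\le b_3\log n .
\]
That lemma and (\ref{zwet}) now yield
\[
|u(t)|\le c\,\ee^{-t^2/33}+b_1n^{-b_2\log n}\qquad\text{for }|t|\le L,
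\]
so that $\int_{-L}^L|t\,u(t)|\,dt\le c$. On the range $|t|>1/(4D)$ we have
$1/|t|\le16D^2|t|$, so this range contributes at most $cD^2$ to (\ref{esseen}). The
same holds for the range $|t|\le1/(4D)$ by Proposition \ref{basic}, and for the last
term by (\ref{sizes}). This proves the first inequality.

The second follows from $\sigma_A^2\ge n/c$ together with
$\sum_i(e_i-\bar e)^4\le cn^{\max\{1,4/k\}}$ and
$\sum_j(d_j-\bar d)^4\le cn^{\max\{1,4/s\}}$.\qed

\begin{thebibliography}{99}

\bibitem[Arratia and Baxendale(2015)]{AB}
\textsc{Arratia, R. and Baxendale, P.} (2015). Bounded size bias coupling: a Gamma
function bound, and universal Dickman-function behavior.
\textit{Probab. Theory Related Fields} \textbf{162} 411--429.

\bibitem[Bickel and Robinson(1982)]{BR}
\textsc{Bickel, P. J. and Robinson, J.} (1982). Edgeworth expansions and smoothness.
\textit{Ann. Probab.} \textbf{10} 500--503.

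\bibitem[Bickel and van Zwet(1978)]{BvZ}
\textsc{Bickel, P. J. and van Zwet, W. R.} (1978). Asymptotic expansions for the power
of distribution-free tests in the two-sample problem.
\textit{Ann. Statist.} \textbf{6} 937--1004.

\bibitem[Bolthausen(1984)]{Bolthausen}
\textsc{Bolthausen, E.} (1984). An estimate of the remainder in a combinatorial
central limit theorem. \textit{Z. Wahrsch. verw. Gebiete} \textbf{66} 379--386.

\bibitem[DeVore and Lorentz(1993)]{DL}
\textsc{DeVore, R. A. and Lorentz, G. G.} (1993). \textit{Constructive Approximation}.
Springer, Berlin.

\bibitem[Does(1983)]{Does}
\textsc{Does, R. J. M. M.} (1983). An Edgeworth expansion for simple linear rank
statistics under the null-hypothesis. \textit{Ann. Statist.} \textbf{11} 607--624.

\bibitem[Feller(1971)]{Feller}
\textsc{Feller, W.} (1971). \textit{An Introduction to Probability Theory and Its
Applications} \textbf{2}, 2nd ed. Wiley, New York.

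\bibitem[Ghosh and Goldstein(2011)]{GG}
\textsc{Ghosh, S. and Goldstein, L.} (2011). Concentration of measures via size-biased
couplings. \textit{Probab. Theory Related Fields} \textbf{149} 271--278.

\bibitem[Hoeffding(1951)]{Hoeffding}
\textsc{Hoeffding, W.} (1951). A combinatorial central limit theorem.
\textit{Ann. Math. Statist.} \textbf{22} 558--566.

\bibitem[Motoo(1957)]{Motoo}
\textsc{Motoo, M.} (1957). On the Hoeffding's combinatorial central limit theorem.
\textit{Ann. Inst. Statist. Math.} \textbf{8} 145--154.

\bibitem[Robinson(1978)]{Robinson}
\textsc{Robinson, J.} (1978). An asymptotic expansion for samples from a finite
population. \textit{Ann. Statist.} \textbf{6} 1005--1011.

\bibitem[Roos(2019)]{Roos19}
\textsc{Roos, B.} (2019). New inequalities for permanents and hafnians and some
generalizations. arXiv:1906.06176.

\bibitem[Roos(2022)]{Roos22}
\textsc{Roos, B.} (2022). On the accuracy in a combinatorial central limit theorem:
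the characteristic function method. \textit{Theory Probab. Appl.} \textbf{67}
118--139. arXiv:2004.11739.

\bibitem[Schneller(1989)]{S89}
\textsc{Schneller, W.} (1989). Edgeworth expansions for linear rank statistics.
\textit{Ann. Statist.} \textbf{17} 1103--1123. Erratum: \textbf{54} (2026) 1649--1653.

\bibitem[Schneller(2025)]{S25}
\textsc{Schneller, W.} (2025). \textit{Edgeworth Expansions for Linear Rank Statistics
Using Stein's Method}. arXiv:2511.12187.

\bibitem[Schneller(2026)]{S26}
\textsc{Schneller, W.} (2026). Edgeworth expansions for linear rank statistics --
consolidated version. arXiv:2607.05284.

\bibitem[Tikhomirov(1980)]{Tikhomirov}
\textsc{Tikhomirov, A. N.} (1980). On the convergence rate in the central limit
theorem for weakly dependent random variables.
\textit{Theory Probab. Appl.} \textbf{25} 790--809.

\bibitem[van Zwet(1982)]{vanZwet}
\textsc{van Zwet, W. R.} (1982). On the Edgeworth expansion for the simple linear rank
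statistic. \textit{Colloq. Math. Soc. J\'anos Bolyai} \textbf{32} 889--909.
North-Holland, Amsterdam.

\end{thebibliography}
\end{document}
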